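# Sharp quasi-criticality in random-neighbor slip-stick models: from the extremal Feder and Feder model to the OFC model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random-neighbor slip-stick models with $k$ neighbors are treated, in the thermodynamic limit, as first-passage problems. The mean avalanche size $\langle s\rangle$ of the extremal Feder and Feder model is obtained for every noise amplitude. With the Olami-Feder-Christensen (OFC) update rule, the extremal model has a window of couplings where $\langle s\rangle$ is finite but doubly exponentially large. For the standard random-neighbor OFC model with dissipation $\delta\to0$, it is shown that $\langle s\rangle\sim\Psi_k\,\delta^{\,k+k/\ln k}e^{1/\delta}$, with an explicit log-periodic amplitude $\Psi_k$. The previous estimate is too large by a factor of order $\delta^{-1-k/\ln k}$.

## I. Introduction

A dissipative system can have avalanches so large that simulations cannot distinguish it from a system with self-organized criticality (SOC). The random-neighbor version of the OFC model [1] is the standard example. It was reported to be critical below the conservative coupling $\alpha=1/k$ [2], and later found to be subcritical there [3,4].

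To expose the mechanism of this *quasi-criticality*, Kinouchi introduced the extremal Feder and Feder (EFF) model [5], studied further with Prado [6]. For noise amplitude $\epsilon<1/k^2$, its distribution of states consists of separate bumps, and $\langle s\rangle\propto\delta^{-k-1}$ for small $\delta\equiv1-k\alpha$. That solution requires bumps that do not overlap and a transfer that does not depend on the firing value. The extension to OFC rules was proposed in [5].

For the OFC model itself, the best results known to me are those of [3,4]. Bröker and Grassberger [4] derived the stationary equations, proved $\langle s\rangle\le e^{k/\delta}$, and estimated

$$\langle s\rangle\approx(k-1)!\,\delta^{k-1}e^{1/\delta}.\tag{1}$$

They warned that sites hit $k$ times give substantial corrections, which they did not evaluate. Chabanol and Hakim [3] made a formal scaling analysis for $k=2$. They found an infinite product for the shape of the peaks, its doubly exponential tail, a logarithmic peak shift, and growth of $\langle s\rangle$ like $\exp(\mathrm{const}/\delta)$.

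In this paper both restrictions of the EFF solution are removed. The results, for every $k\ge2$, are:

- the EFF mean avalanche size for arbitrary $\epsilon$, Eqs. (7)–(9);
- the threshold and the doubly exponential $\langle s\rangle$ of the extremal OFC model, Eqs. (15) and (16);
- the asymptotically exact $\langle s\rangle$ of the standard random-neighbor OFC model, Eqs. (32) and (33). This is the main result, and it replaces Eq. (1).

As in [3–6], the starting point is the set of stationary equations for $N=\infty$ sites. Convergence of the finite system to these equations is not proved here. From them on, no ansatz is used: solutions are shown to exist, and the results hold for every solution.

Throughout, $\rho\equiv k\alpha=1-\delta$. The notation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between positive constants. The constants $c,C>0$ depend only on $k$.

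## II. Extremal slip-stick models

### A. The models

At each step the site with the largest value $E^*$ fires, and $k$ freshly drawn random neighbors are hit:

$$E^*\to\eta,\qquad E_{rn}\to E_{rn}+J+\eta .$$

All the noises $\eta$ are independent and uniform in $[0,\epsilon]$. The EFF model has $J=\alpha$. The extremal OFC (EOFC) model has $J=\alpha E^*$, with $\alpha<1/k$.

Follow one site from its last firing. For $N=\infty$ it is hit at a constant rate by unrelated sites, so after $n$ hits its value is

$$S_n=\eta_0+\sum_{i=1}^n(J_i+\eta_i).\tag{2}$$

Here $J_i=\alpha$ or $J_i=\alpha Y_i$, where the $Y_i$ are independent copies of the firing value $Y$, whose mean $m$ is finite.

The extremal rule leaves no weight above some self-organized threshold $\lambda$: a site that crosses $\lambda$ fires before it is hit again. It therefore fires after $\tau=\min\{n:S_n\ge\lambda\}$ hits. Each firing ends one such cycle and delivers $k$ hits, so $\langle\tau\rangle=k$. The stationary equations are

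$$Y\overset{d}{=}S_\tau,\qquad \langle\tau\rangle=U(\lambda)=k,\qquad U(x)\equiv\sum_{n\ge0}\Pr(S_n<x).\tag{3}$$

The distribution of states is $p(E)=U'(E)\Theta(\lambda-E)/k$. For the EFF model with small $\epsilon$, this gives the $k$ bumps of [5].

The condition $U(\lambda)=k$ says that early and late firings balance:

$$r\equiv\sum_{n<k}\Pr(S_n\ge\lambda)=\sum_{n\ge k}\Pr(S_n<\lambda).\tag{4}$$

In particular $\Pr(\tau\ne k)\le2r$. The case solved in [5] has $r=0$.

### B. Avalanches

As in [5], a firing with value below $E_{th}=1$ is a seed and starts a new avalanche. There is one seed per avalanche. Thus, with $\sigma$ the branching ratio,

$$1/\langle s\rangle=1-\sigma=\Pr(Y<1).\tag{5}$$

### C. The EFF model with arbitrary noise

Let $F_n(x)=\frac1{n!}\sum_{j=0}^n(-1)^j\binom nj(x-j)_+^n$ be the distribution function of a sum of $n$ variables uniform in $[0,1]$. Then

$$U(x)=\sum_{n\ge0}F_{n+1}\!\left(\frac{x-n\alpha}{\epsilon}\right).\tag{6}$$

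If $U(1)\le k$, one can take $\lambda\ge1$ and there are no seeds. Otherwise $\lambda<1$, and summing over the last position below $\lambda$ gives

$$\frac1{\langle s\rangle}=\Pr(\lambda\le\eta<1)+\int_0^\lambda\Pr(\lambda\le x+\alpha+\eta<1)\,dU(x).\tag{7}$$

Suppose also that $U(1-\alpha)\le k$, which always holds for $\alpha\ge1/(k+1)$. One can then take $\lambda\ge1-\alpha$, so the walk visits $[\lambda,1)$ at most once, and

$$\langle s\rangle=\frac1{U(1)-k}.\tag{8}$$

For $\epsilon\le1/k^2$ and $1/(k+1)\le\alpha<1/k$, this is $\langle s\rangle=1/F_{k+1}(\delta/\epsilon)$. It equals $(k+1)!\,(\epsilon/\delta)^{k+1}$ for $\delta\le\epsilon$, as found in [5].

For $\epsilon>1/k^2$ one has $U(1)<k$ at $\alpha=1/k$. A subcritical phase, if present, therefore ends at a root $\alpha_c<1/k$ of $U(1)=k$.

At such a root $0<\Pr(S_k<1)<1$. Writing $f_n$ for the density of $S_n$, this gives $f_k(1)>0$. Hence $U(1-\alpha_c)<k$ and $\partial_\alpha U(1)=-\sum_nnf_n(1)<0$. The root is unique, and

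$$\langle s\rangle\sim\Big[(\alpha_c-\alpha)\sum_nnf_n(1)\Big]^{-1}\qquad(\alpha\uparrow\alpha_c).\tag{9}$$

The exponent drops from $k+1$ to $1$ as soon as $\epsilon$ exceeds $1/k^2$.

### D. A comparison principle for the OFC rule

With the OFC rule, Eq. (3) is a nonlinear problem for the law of $Y$. It can be controlled by comparison with sites that always fire after exactly $k$ hits.

Write $X\preceq X'$ if $\langle g(X)\rangle\le\langle g(X')\rangle$ for all convex $g$. It suffices to test smooth $g$ with bounded slope. The order is preserved by scaling and by independent sums.

The steps of the walk are nonnegative, so the mean increment $\mathcal Dg(x)=\langle g(x+J+\eta)\rangle-g(x)$ is nondecreasing in $x$. Summing increments and using $\langle\tau\rangle=k$ gives

$$\langle g(S_\tau)\rangle-\langle g(S_k)\rangle=\sum_{n\ge0}\Big\langle[\mathcal Dg(S_n)-\mathcal Dg(\lambda)]\,[\mathbf 1_{n<\tau}-\mathbf 1_{n<k}]\Big\rangle\le0.\tag{10}$$

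Each term is nonpositive because $n<\tau$ exactly when $S_n<\lambda$. This is the classical argument for monotone stopping problems [7].

Thus $Y\preceq S_k=\zeta+\alpha\sum_{i=1}^kY_i$, where $\zeta$ is a sum of $k+1$ noises. The two sides have equal means, so

$$m=\frac{(k+1)\epsilon}{2\delta}.\tag{11}$$

Now iterate the inequality. After $n$ steps the remainder is nonnegative and has mean $\rho^nm\to0$. Therefore

$$Y\preceq S_k\preceq\sum_{n\ge0}\alpha^n\zeta_n,\tag{12}$$

where the $\zeta_n$ are independent sums of $k^n$ copies of $\zeta$. The series is the fixed point of an inhomogeneous smoothing transformation (compare [8]). Its $n$-th term lies in $[0,2m\delta\rho^n]$, so $0\le Y\le2m$.

Equation (10) also gives existence. Take any trial law for the $Y_i$ on $[0,2m]$ with the mean (11), and solve $U(\lambda)=k$. All roots give the same $\tau$ almost surely. By (10), $S_\tau$ again lies in $[0,2m]$ and has mean $m$. This map of laws is weakly continuous, because $\lambda\le m$ and the $S_n$ have no atoms and are at least $\eta_0+\dots+\eta_n$. A continuous self-map of a compact convex set of laws has a fixed point, by the Schauder-Tychonoff theorem.

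### E. Results for the EOFC model

Let $\epsilon,\delta\to0$ with $m$ fixed. Say that a probability has *rate at least* $G$ if it is at most $\exp(-e^{(G-o(1))/\delta})$, and define *rate at most* $G$ in the same way. Constant factors and fixed powers do not change a positive rate. For $0<x<1$ put

$$G(x)=\ln k\,\ln\frac1{1-x},\qquad Q_\pm(x)=\Pr\big(\pm(Y/m-1)\ge x\big).$$

*Upper bound on the tails.* Center the terms of (12) and bound the first $n$ of them by their ranges. To each remaining noise apply Hoeffding's bound [9]: $\langle e^{\theta X}\rangle\le e^{\theta^2l^2/8}$ for a centered variable confined to an interval of length $l$. The result is

$$\langle e^{\theta(Y/m-1)}\rangle\le\exp\left[|\theta|(1-\rho^n)+\theta^2\delta^2k^{-n}\right].$$

Choose the largest $n$ with $\rho^{n+1}\ge1-x$. Then $x-1+\rho^n\ge\delta(1-x)$, and Markov's inequality gives $Q_\pm(x)\le\exp[-(1-x)^2k^n/4]$. Hence

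$$Q_\pm(x)\ \text{has rate at least}\ G(x).\tag{13}$$

*Lower bound on the tails.* Fix $0<\gamma<1-x$. The number $c_\gamma=\Pr(\zeta\le\gamma\delta m)>0$ does not depend on $\delta$. Let $a_n=\Pr(Y/m\le\gamma+\rho^n)$. Markov's inequality and $\Pr(S_\tau\neq S_k)\le2r$ give

$$a_0\ge\frac\gamma{1+\gamma},\qquad a_{n+1}\ge c_\gamma a_n^k-2r .$$

Define the decreasing sequence $u_0=\gamma/(1+\gamma)$, $u_{n+1}=c_\gamma u_n^k/2$. It satisfies $\ln(1/u_n)=O(k^n)$. For each $n$, either $2r>u_n$, or induction gives $a_n\ge u_n$.

Take the first $n$ with $\gamma+\rho^n\le1-x$, then let $\delta\to0$ and $\gamma\to0$. The same argument applies to $2m-Y$, since $\zeta$ is symmetric about its mean. Thus

$$Q_\pm(x)+r\ \text{has rate at most}\ G(x).\tag{14}$$

*The threshold.* From (4),

$$\Pr(S_{k-1}\ge\lambda)\le r\le k\Pr(S_{k-1}\ge\lambda),\qquad r\le(k+1)\Pr(S_k<\lambda).$$

The last bound holds because, given $S_k$, the mean number of later visits below $\lambda$ is at most $U(\lambda)=k$.

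Let $x_*=1/(2k-1)$, which solves $1-x_*=(1-1/k)(1+x_*)$. Suppose that $\lambda/m\to\ell\ne1-x_*$ along a subsequence, and take $x<x_*<x'$ sufficiently close to $x_*$.

- If $\ell>1-x_*$, then $S_{k-1}\ge\lambda$ requires some $Y_i\ge(1+x')m$. So $r\le k^2Q_+(x')$ has rate at least $G(x')$. Also $Q_-(x)=0$, because $Y\ge\lambda$. This contradicts (14).
- If $\ell<1-x_*$, then $S_k<\lambda$ requires some $Y_i\le(1-x')m$. Again $r$ has rate at least $G(x')$. Also $Q_+(x)^{k-1}\le\Pr(S_{k-1}\ge\lambda)\le r$. This contradicts (14) too.

Therefore

$$\lambda\to\frac{2k-2}{2k-1}\,m.\tag{15}$$

The bound $r\le k^2Q_+(x')$ now holds, for small $\delta$, for every $x'<x_*$. So $r$ can be dropped from (14) when $x<x_*$, and $Q_-(x)$ has rate exactly $G(x)$. Taking $1-x=1/m$ in (5) gives

$$\boxed{\;\langle s\rangle=\exp\exp\frac{\ln k\,\ln m+o(1)}{\delta}\qquad\text{for }1<m<\frac{2k-1}{2k-2}.\;}\tag{16}$$

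For $m<1$, Eq. (13) gives $\langle s\rangle\to1$. For $m>(2k-1)/(2k-2)$, Eq. (15) gives $\lambda>1$, and the activity never stops.

## III. The standard random-neighbor OFC model

### A. The model

Now all sites are loaded uniformly, and a site fires when its value reaches or exceeds $1$. It is reset to zero and gives $\alpha Y$ to each of $k$ random sites. There is no added noise.

Choose the time unit so that each site is hit at rate one, and let $v$ be the loading speed. The waiting times $\xi_0,\xi_1,\dots$ between hits are independent unit exponentials. The values just after the $n$-th hit and just before the next one are

$$R_n=\sum_{i=1}^n(v\xi_{i-1}+\alpha Y_i),\qquad S_n=R_n+v\xi_n .$$

This is the walk (2) with exponential noise. With $\tau=\min\{n:S_n\ge1\}$, the stationary equations for $v$ and the law of $Y$ are

$$Y\overset d=\max(1,R_\tau),\qquad\langle\tau\rangle=k.\tag{17}$$

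Seeds are the sites that reach the threshold by loading, so

$$\frac1{\langle s\rangle}=\sum_{n\ge0}\Pr(R_n<1\le S_n).\tag{18}$$

These are the equations of [3,4] in probabilistic form. In the notation of [4], the density is $P(z)=U'(z)/k$, the toppling rate is $1/(kv)$, and (18) reads $\langle s\rangle=P(0)/P(1)$. The balance (4) holds with $\lambda=1$.

The mean duration of a cycle is $\langle\tau\rangle$, so Wald's identity gives $m=\langle\tau\rangle(v+\alpha m)$. Hence

$$v=\delta m/k.\tag{19}$$

To obtain a solution, take a trial law on $[1,1/(1-\alpha)]$ and define $v$ by (19). The law of $\max(1,R_\tau)$ lies on the same interval. It depends continuously on the trial law, since $\Pr(S_n=1)=0$. A fixed point therefore exists, and there Wald's identity forces $\langle\tau\rangle=k$.

### B. Scaled variables

The comparison principle holds in continuous time. For convex $g$, the mean rate of change $vg'(x)+\langle g(x+\alpha Y)\rangle-g(x)$ is nondecreasing in $x$. The firing time and the time of the $k$-th hit both have mean $k$. Equation (10), with a time integral in place of the sum, then gives $Y\preceq R_k$.

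Define

$$W=\frac{Y-1}v\ge0,\qquad V=\frac{R_k-1}v,\qquad w=\langle W\rangle=\langle V\rangle,$$

with $Y=\max(1,R_\tau)$ built from the same walk as $R_k$. Then $W=V$ outside the event

$$D=\{V<0\}\cup\{S_{k-1}\ge1\}.$$

Let $\Gamma_n$ denote a sum of $n$ unit exponentials. By (19),

$$V-w=\Gamma_k-k+\alpha\sum_{i=1}^k(W_i-w).\tag{20}$$

Iteration as in (12) gives

$$W-w\preceq V-w\preceq Z\equiv\sum_{n\ge0}\alpha^n(\Gamma_{k^{n+1}}-k^{n+1}),\tag{21}$$

with independent terms. For $\operatorname{Re}\theta>-1$,

$$\Phi(\theta)\equiv\langle e^{-\theta Z}\rangle=e^{\Lambda(\theta)},\qquad\Lambda(\theta)=\sum_{n\ge0}k^{n+1}h(\alpha^n\theta),\qquad h(x)=x-\ln(1+x).$$

The function $\Lambda$ is bounded on $[-3/4,3/4]$, uniformly in $\delta$. Write $\Lambda_0$ for its value at $\alpha=1/k$. For $k=2$, $e^{\Lambda_0}$ is the product found in [3], up to a change of scale.

The large-$\theta$ behavior is described by two functions:

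$$A(\theta)=k\sum_{n=-\infty}^{\infty}\left[\frac\theta{\theta+k^n}-\mathbf 1_{n<0}\right],\qquad K(\theta)=\sum_{n=-\infty}^{\infty}k^{n+1}\left[\ln\Big(1+\frac\theta{k^n}\Big)-\frac\theta{\theta+k^n}\right].\tag{22}$$

They satisfy $A(k\theta)=A(\theta)+k$, $K(k\theta)=kK(\theta)$ and $K'=\theta A'>0$. In particular $K\asymp\theta$ and $K'\asymp1$. For small $\delta$ and $1\le\theta\le\delta^{-2}$,

$$\Lambda'=A+O(\theta^{-1}+\delta\ln^2\delta),\qquad\theta\Lambda'-\Lambda=K+O(\ln2\theta+\theta\delta\ln^2\delta),\qquad\Lambda''\asymp\frac1\theta.\tag{23}$$

To check the first two relations, write $\Lambda'=k\sum_n\rho^nh'(\rho^nk^{-n}\theta)$ and use $0\le h'(x)-\rho^nh'(\rho^nx)\le2n\delta\,h'(x)$. This gives $\Lambda'-\Lambda_0'=O(\delta\ln^2\delta)$ on $[0,\delta^{-2}]$. The functions $\Lambda_0'$ and $\theta\Lambda_0'-\Lambda_0$ are the parts $n\ge0$ of the sums (22). The parts $n<0$ are $O(1/\theta)$ and $O(\ln2\theta)$.

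For the third relation, write

$$\Lambda''(\theta)=\sum_nk^{n+1}\nu_n^2,\qquad\nu_n=\frac{\alpha^n}{1+\alpha^n\theta}.\tag{24}$$

The sum is at most $(k/\theta)\sum_n\alpha^n\theta/(1+\alpha^n\theta)^2\le C/\theta$. The term with $k^n\le\theta<k^{n+1}$ has $\nu_n\ge1/(3\theta)$, which gives the lower bound.

### C. Early firings

From now on $\delta<1/(k+1)$. Then $R_{k+1}>1$, and (4) and (18) reduce to

$$r=\Pr(V+\xi_k<0),\qquad q\le\frac1{\langle s\rangle}\le q+r,\qquad q\equiv\Pr(V<0\le V+\xi_k).\tag{25}$$

The probability $r$ will be computed twice, from early and from late firings. Equating the two results will determine $w$.

By (19), $\delta w=k(1-1/m)<k$. Since $\Lambda'$ increases from $0$ to $k/\delta$ on $[0,\infty)$, there is a unique $t\ge0$ with $\Lambda'(t)=w$. Put $I=tw-\Lambda(t)$. Equations (4), (19) and (21) give

$$e^{-k/\delta}\le\Pr(S_0\ge1)\le r\le\Pr(V<0)\le\langle e^{-tV}\rangle\le e^{-I}.\tag{26}$$

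Thus $I\le k/\delta$. The function $\theta\Lambda'-\Lambda$ is increasing, so (23) yields $t=O(1/\delta)$ and $w=O(\ln(1/\delta))$.

The event $S_{k-1}\ge1$ is the same as $\Gamma_k+B\ge M$, where

$$B=\alpha\sum_{i=1}^{k-1}(W_i-w),\qquad M=\frac{1-(k-1)\alpha m}v=\frac1\delta+k-1-w\sim\frac1\delta .$$

For $x\ge0$, $\Pr(\Gamma_k\ge x)=e^{-x}\sum_{j<k}x^j/j!$. Consider the ratio of $\Pr(\Gamma_k\ge M-B\mid B)$ to $M^{k-1}e^{-M}/(k-1)!$. It tends to $e^B$ uniformly for bounded $B$, and it never exceeds $Ce^B(1+|B|)^{k-1}$. By (21), $\langle e^{3|B|/2}\rangle\le C$, so the ratio can be averaged over $B$.

For $n\le k-2$, the event $S_n\ge1$ has the same form, with a barrier of at least $M+\rho/\delta\sim2/\delta$. Markov's inequality with exponent $3/4$ bounds its probability by $e^{-(3/2-o(1))/\delta}$, which is negligible. Hence

$$r\sim\frac{\delta^{1-k}}{(k-1)!}\,e^{-1/\delta-(k-1)+w}\,\langle e^B\rangle,\qquad1\le\langle e^B\rangle\le C.\tag{27}$$

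In particular $\ln(1/r)\sim1/\delta$.

It follows that $t\to\infty$. The density of $V$ is at most one, so $\Pr(V<0)\le u+r/(1-e^{-u})$ for every $u>0$. Therefore $\Pr(D)\to0$. If $t$ stayed bounded along a subsequence, so would $w$. By (20), a limit law $W_\infty\ge0$ would then satisfy

$$W_\infty\overset d=\Gamma_k-k+k^{-1}\sum_{i=1}^kW_{\infty,i}.$$

The lower edge $a$ of its support would obey $a=a-k$, which is impossible.

### D. The far tail of the firing value

Equation (21) gives only a bound, whereas $q$ and $r$ are needed with vanishing relative error. Let

$$\varphi(\theta)=\langle e^{-\theta(W-w)}\rangle,\qquad\psi(\theta)=\langle e^{-\theta(V-w)}\rangle,\qquad\theta=x+iy .$$

The first step is to show that

$$|\varphi(\theta)-\psi(\theta)|\le\beta|\theta|^2\Phi(x)\quad\text{for }0\le x\le t/2,\qquad\beta=Ce^{-ct}.\tag{28}$$

The function $H(x)=xw-\Lambda(x)$ increases from $0$ to $I$ on $[0,t]$. For $0\le x\le t/2$, Eq. (23) gives

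$$I\ge I-H(x)\ge\int_{t/2}^t(u-t/2)\Lambda''(u)\,du\ge ct .$$

Only the event $D$ contributes to $\varphi-\psi$. On $\{V<0\}$, both $e^{-xW}$ and $e^{-xV}$ are at most $e^{-tV}$. On $\{S_{k-1}\ge1\}$, both are at most one. By (26),

$$|\varphi-\psi|\le4e^{xw-I}\le4e^{-ct}\Phi(x).$$

This proves (28) for $|\theta|\ge1/4$.

For $|\theta|<1/4$, the terms linear in $\theta$ cancel, because $\langle W\rangle=\langle V\rangle$. Use $|e^{-z}-1+z|\le|z|^2e^{|z|}$, the Cauchy-Schwarz inequality, and (21) for the convex function $z^4e^{|z|/2}$. They give

$$|\varphi-\psi|\le C|\theta|^2\Pr(D)^{1/2}\le C|\theta|^2e^{-I/2}.$$

Since $\Phi(x)\ge1$, Eq. (28) follows.

The second step is to propagate this error. By (20) and the definition of $\Lambda$,

$$\psi(\theta)=e^{kh(\theta)}\varphi(\alpha\theta)^k,\qquad\Phi(\theta)=e^{kh(\theta)}\Phi(\alpha\theta)^k .$$

Set $d(\theta)=|\varphi(\theta)-\Phi(\theta)|/\Phi(x)$, which is at most $2$ by (21). Subtracting the two identities gives, for $x\ge0$,

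$$|\psi(\theta)-\Phi(\theta)|\le\Phi(x)\left(\frac{1+x}{|1+\theta|}\right)^k\left[(1+d(\alpha\theta))^k-1\right].\tag{29}$$

For $x\le t/2$, Eqs. (28) and (29) imply

$$\ln(1+d(\theta))\le k\ln(1+d(\alpha\theta))+\beta|\theta|^2 .$$

Iterate this inequality. The remainder vanishes, since $d(\theta)=O(|\theta|^2)$ near zero and $k\alpha^2\le1/2$. Thus $\ln(1+d)\le2\beta|\theta|^2$, and

$$d(\theta)\le C\min(1,\beta|\theta|^2)\qquad(0\le x\le t/2).\tag{30}$$

On the imaginary axis, (30) shows that $W-w$ converges in law to the variable with transform $e^{\Lambda_0}$. The exponential moment bounds from (21) then give

$$\langle e^B\rangle\to e^{(k-1)b_k},\qquad b_k\equiv\Lambda_0(-1/k)=\sum_{j\ge2}\frac1{j(k^{j-1}-1)} .$$

On the line $x=t$ one has $\operatorname{Re}\alpha\theta\le t/2$. Since $k\ge2$, Eqs. (29) and (30) give

$$|\psi(\theta)-\Phi(\theta)|\le C\,\Phi(t)\,\frac{t^2\sqrt\beta}{|1+\theta|}.\tag{31}$$

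### E. The mean avalanche size

In (25), $q$ is the density of $V+\xi_k$ at zero, and $r$ is its distribution function there. Laplace inversion along $\theta=t+iy$ gives

$$q=\int\frac{dy}{2\pi}\,\frac{e^{-\theta w}\psi(\theta)}{1+\theta},\qquad r=\int\frac{dy}{2\pi}\,\frac{e^{-\theta w}\psi(\theta)}{\theta(1+\theta)} .$$

By (31), replacing $\psi$ with $\Phi$ changes each integral by at most $Ct\,e^{-I-ct}$.

The new integrands contain $e^{-\theta w}\Phi(\theta)=e^{-I}\chi(y)$, where

$$\ln\chi(y)=\Lambda(t+iy)-\Lambda(t)-iy\Lambda'(t).$$

With the $\nu_n$ of (24) evaluated at $t$, one has $|\Lambda'''(t+iy)|\le2\sum_nk^{n+1}\nu_n^3\le2\Lambda''(t)/t$. Since $\Lambda''(t)\asymp1/t$, it follows that $\chi(u/\sqrt{\Lambda''(t)})\to e^{-u^2/2}$ for fixed $u$. Keeping only the factor with $k^n\le t<k^{n+1}$ gives

$$|\chi(y)|=\prod_n(1+\nu_n^2y^2)^{-k^{n+1}/2}\le\Big(1+\frac{y^2}{9t^2}\Big)^{-t/2}\le\Big(1+\frac{y^2}{18t}\Big)^{-1}.$$

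Dominated convergence in the variable $u$ therefore applies. The replacement error is negligible, and

$$q\sim\frac{e^{-I}}{t\sqrt{2\pi\Lambda''(t)}},\qquad r\sim\frac qt .$$

Since $t\to\infty$, Eq. (25) becomes $1/\langle s\rangle\sim t\,r$.

These relations also give $I=\ln(1/r)+O(\ln t)\sim1/\delta$, so $K(t)\sim1/\delta$ by (23). Define $T$ by

$$K(T)=1/\delta .$$

Because $K'=\theta A'\asymp1$, one has $t\sim T$ and $w=\Lambda'(t)=A(T)+o(1)$. Substitution in (27) gives the main result. **For every $k\ge2$ and every solution of (17), as $\delta\to0$,**

$$\boxed{\;\langle s\rangle\sim\Psi_k(\delta)\;\delta^{\,k+\kappa}\,e^{1/\delta},\qquad\kappa=\frac k{\ln k},\;}\tag{32}$$

where

$$\Psi_k(\delta)=(k-1)!\;e^{(k-1)(1-b_k)}\;\frac{K(T)^{1+\kappa}}{T}\;e^{-A(T)}.\tag{33}$$

The scaling relations below (22) show that $\Psi_k(\delta/k)=\Psi_k(\delta)$. Thus $\Psi_k$ is a positive continuous periodic function of $\ln\delta$.

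It is not constant. If it were, logarithmic differentiation of (33) would give $(1+\kappa)\theta K'/K=1+K'$. At the maximum and the minimum of $K/\theta$ this forces $K/\theta=\kappa$, so $K'$ would be constant. But $K'=k\sum_n\theta k^n/(\theta+k^n)^2$, as a function of $\ln\theta$, has the nonzero Fourier coefficient $\kappa\pi\omega/\sinh\pi\omega$ at $\omega=2\pi/\ln k$.

For small $k$ the oscillation is very weak. Neglecting it amounts to setting $K=\kappa\theta$ and $A=\kappa\ln\theta+k/2$, which gives

$$\Psi_k\approx(k-1)!\,e^{(k-1)(1-b_k)-k/2}\,\kappa^{1+\kappa}.$$

For $k=4$, Eq. (32) is then approximately $560\,\delta^{6.885}e^{1/\delta}$, whereas Eq. (1) gives $6\,\delta^3e^{1/\delta}$.

Equation (32) is a statement about the limit. Terms of relative order $\delta\ln(1/\delta)$ with large coefficients have been dropped, so it should not be expected to fit the numerical range $\delta\gtrsim0.05$ of [3,4].

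## IV. On quasi-criticality

In all three models, avalanches are large when a seed requires a rare downward fluctuation of the value reached after $k$ hits. The models differ in the cost of that fluctuation.

In the weakly noisy EFF model, only $k+1$ noise terms must be small, so the cost is a power of $\delta/\epsilon$. At fixed $\delta/\epsilon$, the mean avalanche size stays bounded as $\epsilon\to0$.

With the OFC rule, a firing value inherits noise from a whole tree of earlier firings. A large downward fluctuation needs the cooperation of many generations, and the $n$-th generation has $k^n$ members. The cost is therefore doubly exponential. For $k=4$, Eq. (16) says that the EOFC model has $\sigma<1$ but $\sigma\to1$ throughout the window $15/7<\delta/\epsilon<5/2$. In the scaled coupling, this limit is a plateau of the kind that [5] associates with structurally stable criticality. In terms of $\alpha$, its width is of order $\epsilon$.

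In the driven model, early firings have probability close to $e^{-1/\delta}$ on the logarithmic scale, and the balance (4) ties late firings to the same value. The factor $\delta^{1+\kappa}$ between (32) and (1) has two sources:

1. The mean firing value is shifted to $m=1+\delta\log_k(1/\delta)+O(\delta)$. This makes early firings more frequent by a factor of order $\delta^{-\kappa}$. For $k=2$ it is the shift predicted in [3].
2. Almost all seeds have been hit $k$ times rather than $k-1$ times. They outnumber the early firings by the factor $t\asymp1/\delta$. This is the correction anticipated in [4], and it is the dominant term.

## V. Conclusions

The exact EFF solution has been extended to arbitrary noise, and its exponent $k+1$ is lost for $\epsilon>1/k^2$. The same first-passage description, combined with a convex comparison, handles the OFC rule. It gives the threshold and the doubly exponential mean avalanche size of the extremal model. For the standard random-neighbor OFC model it gives the full leading asymptotics of $\langle s\rangle$: the exponential, the power and the amplitude.

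Uniqueness and dynamical stability of the stationary states with the OFC rule have not been addressed, nor have finite-size corrections. The comparison principle relies on independent hits, so lattice models would need a different argument.
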